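\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,hyperref}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ann}{ann}
\newcommand{\Text}{\widehat{\operatorname{Ext}}{}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\G}{\underline{\mathsf{G}}}
\newcommand{\con}{\subseteq}
\newcommand{\cle}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
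\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title[Modules with small stable endomorphism ring]{The Auslander--Reiten conjecture for modules with small stable endomorphism ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gorenstein ring, Auslander--Reiten conjecture, Tate cohomology, singularity category, t-structure, curvature}
\subjclass[2020]{13D07, 13D09 (primary); 13D02, 13H10, 18G80 (secondary)}

\begin{abstract}
We prove the Auslander--Reiten conjecture, over every commutative Gorenstein local ring, for modules whose stable endomorphism ring has length less than the curvature of the residue field. This follows from an inequality of Golod--Shafarevich type for the Tate self-extensions of a totally reflexive module. The same inequality shows that the singularity category of a Gorenstein local ring has no spherical objects, and that none of its nonzero triangulated subcategories carries a bounded t-structure.
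\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Auslander and Reiten \cite{AR} predicts that a finitely generated module $M$ over a noetherian algebra $R$ is projective whenever $\Ext_R^{i}(M,M\oplus R)=0$ for all $i>0$. It was recently disproved for finite dimensional algebras, and even for symmetric ones \cite{O1,O2}. For commutative Gorenstein rings it is open.

In the commutative case the conjecture is known for complete intersections \cite{ADS}, for Gorenstein rings of codimension at most four \cite{Se}, and for local rings $(R,\m)$ with $\m^3=0$ \cite{HSV}. For Gorenstein rings it reduces to dimension at most one \cite{Ar}. Other results restrict the module; for instance, the conjecture holds for ideals of artinian Gorenstein rings \cite{Li}. See \cite{Ly} for recent work on graded rings. In the other direction, the vanishing of only the first one or two self-extension modules does not force freeness \cite{BM,CGI,Ph}.

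Here we allow the Gorenstein ring to be arbitrary and measure $M$ by its stable endomorphism ring $\sEnd_R(M)$, the ring of endomorphisms modulo those that factor through a free module. This ring is zero exactly when $M$ is free. As far as we know, the conjecture was open for artinian Gorenstein rings even when $\sEnd_R(M)$ is the residue field $k$. We compare its size with the \emph{curvature of $k$},
$$\kappa:=\limsup_{n\to\infty}\sqrt[n]{\rank_k\Tor^R_n(k,k)}.$$
Write $\Text$ for Tate cohomology and $\ell$ for length. Over a Gorenstein ring the totally reflexive modules are the maximal Cohen--Macaulay modules; see Section \ref{tate}. We prove the following.

\begin{Theorem}
Let $R$ be a commutative noetherian local ring and $M$ a nonfree totally reflexive $R$-module. Let $\fa$ be the annihilator of $\sEnd_R(M)$. If $R/\fa$ has finite length and $\Text^i_R(M,M)=0$ for $i\ll0$, then $\kappa>1$ and
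$$\ell(R/\fa)+\sum_{i\geq 1}\ell\big(\Text^{-i}_R(M,M)\big)\,\kappa^{-i}\ \geq\ 1+\kappa.$$
\end{Theorem}

No hypothesis is made on the characteristic, and no grading is needed. For a Gorenstein local ring there are three consequences.
\begin{enumerate}
\item A counterexample $M$ to the Auslander--Reiten conjecture must satisfy $\ell(\sEnd_R(M))\geq\kappa>1$ (Corollary \ref{ar}).
\item The singularity category has no spherical objects (Corollary \ref{spherical}).
\item Every t-structure on every full triangulated subcategory of the singularity category has zero heart. Hence no bounded derived category of a nonzero abelian category embeds in it (Corollary \ref{tstructure}).
\end{enumerate}
The last two statements settle the corresponding existence problems completely. The first falls short of the full conjecture, since it says nothing about modules with a large stable endomorphism ring.

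The proof lets a subalgebra of $\Tor^R(k,k)$ act on subquotients of $\Text^*_R(M,k)$, compatibly with Gulliksen's derivations. If the inequality fails, this subalgebra is so large that the Betti numbers of both $M$ and its dual grow as fast as those of $k$. That is incompatible with the vanishing hypothesis. The closest earlier argument that we know is Avramov's \cite{Ext}, where the homotopy Lie algebra is used to bound Betti numbers from below in terms of the annihilator of a module. We have only the stable annihilator, so the operators act on a graded space that is unbounded in both directions. Theorem \ref{key} deals with this difficulty.

\section{Preliminaries}

Unless stated otherwise, $(R,\m,k)$ is a commutative noetherian local ring of embedding dimension $e$.

\subsection{Poincar\'e Series}

For a complex $Y$ whose total homology is finitely generated, set
$$P_Y(t):=\sum_n\rank_k\Tor_n^R(Y,k)\,t^n.$$
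Write $P_k(t)=\sum_n\beta_nt^n$. The symbol $\cle$ denotes coefficientwise inequality.

\begin{chunk}\label{devissage}
If $\h(Y)$ has finite length, induction on this length gives
$$P_Y(t)\cle P_k(t)\sum_i\ell(\h_i(Y))\,t^i.$$
Let $K$ be the Koszul complex on a minimal generating set of $\m$. For any $Y$ with finitely generated total homology it follows that
$$P_Y(t)\cle(1+t)^eP_Y(t)=P_{Y\otimes_RK}(t)\cle P_k(t)\sum_i\ell(\h_i(Y\otimes_RK))\,t^i,$$
and the last sum is a Laurent polynomial.
\end{chunk}

\begin{chunk}\label{curv}
The curvature $\kappa$ is finite, and $\kappa>1$ if $R$ is not a complete intersection; see \cite[Sections 4.2 and 8.2]{IFR}. In that case $\rho:=1/\kappa$ is the radius of convergence of $P_k(t)$.
\end{chunk}

The next lemma is a submultiplicativity argument of a familiar kind; compare \cite{An}.

\begin{lemma}\label{diverge}
Assume that $R$ is not a complete intersection. Then $P_k(t)\to\infty$ as $t\to\rho^-$, and there is a constant $c>0$ with $\sum_{i\leq N}\beta_i\geq c\kappa^N$ for all $N\gg0$.
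\end{lemma}
\begin{proof}
Set $u(t):=\sum_i\ell(\h_i(K))t^i$ and $b_n(t):=\sum_{i=n}^{n+e}\beta_it^i$. Both assertions follow once we show that $u(\rho)b_n(\rho)\geq1$ for all $n\geq0$.

Let $F$ be a minimal free resolution of $k$ and put $Y:=F/F_{<n}$. The homology of $Y$ lies in degree $n$, so that of $Y\otimes_RK$ lies in degrees $n,\ldots,n+e$. Filtering $Y$ by homological degree gives
$$\ell(\h_j(Y\otimes_RK))\leq\sum_{i=n}^j\beta_i\,\ell(\h_{j-i}(K)).$$
By (\ref{devissage}) we obtain $P_k\cle q+ub_nP_k$, where $q(t)=\sum_{i<n}\beta_it^i$.

Suppose $u(\rho)b_n(\rho)<1$, and choose $r>\rho$ with $u(r)b_n(r)<1$. Each partial sum $S$ of the series $P_k(r)$ satisfies $S\leq q(r)+u(r)b_n(r)S$. So $P_k(r)$ converges, a contradiction.
\end{proof}

\subsection{Tate Cohomology}\label{tate}

We refer to \cite{AM,Bu} for the material in this subsection. Write $(-)^*:=\Hom_R(-,R)$. A module $M$ is \emph{totally reflexive} if it is the cokernel of $T_1\to T_0$ for a complex $T$ of finitely generated projective modules such that $T$ and $T^*$ are exact. Such a $T$ is a \emph{complete resolution} of $M$, and
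$$\Text_R^i(M,N):=\h^i(\Hom_R(T,N)).$$

\begin{chunk}\label{facts}
Let $M$ be totally reflexive. Then so is $M^*$. If $M$ has finite projective dimension, it is free. If $M$ has no nonzero free summand, then $T$ can be chosen \emph{minimal}, meaning that $\partial T\con\m T$. One has $\Text^0_R(M,M)=\sEnd_R(M)$, and there are isomorphisms of $R$-modules
\begin{align*}
\Text_R^{i}(M,M)&\cong\h^i(\Hom_R(T,T))\cong\Text_R^{i}(M^*,M^*)&&\text{for } i\in\Z,\\
\Text_R^{i}(M,M)&\cong\Ext_R^i(M,M)&&\text{for } i\geq1,\\
\Text_R^{-i-1}(M,M)&\cong\Tor_i^R(M^*,M)&&\text{for } i\geq1.
\end{align*}
The \emph{stable annihilator} $\fa(M):=\ann_R\sEnd_R(M)$ kills all of these modules. It defines the locus where $M$ is not free.
\end{chunk}

\begin{chunk}\label{duality}
Let $R$ be Gorenstein of dimension $d$, and let $M$ be maximal Cohen--Macaulay with $R/\fa(M)$ of finite length. Auslander--Reiten duality, see \cite[Section 7.7]{Bu} or \cite[Chapter 3]{Yo}, gives
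$$\ell\big(\Text_R^{i}(M,M)\big)=\ell\big(\Text_R^{d-1-i}(M,M)\big)\quad\text{for all } i\in\Z.$$
\end{chunk}

\begin{chunk}\label{ci}
If $R$ is a complete intersection and $M$ is a finitely generated module with $\Ext^i_R(M,M)=0$ for $i\gg0$, then $M$ has finite projective dimension \cite[4.2]{AB}.
\end{chunk}

\subsection{The Acyclic Closure}

Let $A=R\langle X\rangle$ be an acyclic closure of $k$ over $R$. The set $X$ consists of exterior variables of odd degree and divided power variables of even degree, finitely many in each positive degree.

\begin{chunk}\label{gulliksen}
The DG algebra $A$ is a minimal free resolution of $k$. For each $x\in X$ there is an $R$-linear derivation $\theta_x\colon A\to A$ of degree $-|x|$ that is a chain map, is compatible with divided powers, and satisfies
$$\theta_x(x)=1\quad\text{and}\quad\theta_x(x')=0\ \text{ for }x'\in X\setminus\{x\}\text{ with }|x'|\leq|x|.$$
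These results go back to Gulliksen \cite{Gu}; see \cite[Section 6.3]{IFR}.
\end{chunk}

Set $\Gamma:=k\otimes_RA=k\langle X\rangle$. This is the graded-commutative algebra $\Tor^R(k,k)$, and its Hilbert series is $P_k(t)$. Each $\theta_x$ induces a derivation of $\Gamma$.

\begin{lemma}\label{simple}
For each nonzero homogeneous $b\in\Gamma$ there are $x_1,\ldots,x_r\in X$, with $r\geq 0$, such that $\theta_{x_r}\cdots\theta_{x_1}(b)$ is a nonzero element of $\Gamma_0=k$.
\end{lemma}
\begin{proof}
Suppose $|b|>0$, and let $x$ have the largest degree among the variables occurring in $b$. On divided monomials in variables of degree at most $|x|$, the map $\theta_x$ is the partial derivative with respect to $x$. Thus $\theta_x(b)\neq0$, and we induct on $|b|$.
\end{proof}

\section{Modules with Connection}

\subsection{Stable Subalgebras}

A graded $k$-subalgebra $B\con\Gamma$ is \emph{stable} if $\theta_x(B)\con B$ for all $x\in X$. Its Hilbert series is denoted $H_B(t)$.

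\begin{definition}
Let $B$ be a stable subalgebra. A \emph{$B$-module with connection} is a graded left $B$-module $Q=\bigoplus_{n\in\Z}Q^n$, with $B_iQ^n\con Q^{n-i}$ and each $Q^n$ of finite rank over $k$, together with $k$-linear maps $\theta_x\colon Q^n\to Q^{n+|x|}$ for $x\in X$ such that
\begin{equation}\label{leibniz}
\theta_x(b\lambda)=\theta_x(b)\lambda+(-1)^{|x||b|}b\,\theta_x(\lambda)
\end{equation}
for homogeneous $b\in B$ and $\lambda\in Q$. Set $H_Q(t):=\sum_{n\in\Z}(\rank_kQ^n)t^n$.
\end{definition}

The next two lemmas are variants of the freeness arguments of Milnor and Moore \cite{MM}.

\begin{lemma}\label{pairing}
Let $Q$ be a $B$-module with connection. If $0\neq\lambda\in Q^c$ and $B_{>0}\lambda=0$, then $t^cH_B(t)\cle H_Q(t)$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_r\in X$ have degrees summing to $n$. By (\ref{leibniz}) and induction on $r$, for homogeneous $b\in B$ one has
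$$b\cdot\theta_{x_1}\cdots\theta_{x_r}(\lambda)=\begin{cases}0&\text{if }|b|>n,\\ \pm\,\theta_{x_r}\cdots\theta_{x_1}(b)\,\lambda&\text{if }|b|=n.\end{cases}$$
Let $U\con Q^{c+n}$ be the span of all such elements $\theta_{x_1}\cdots\theta_{x_r}(\lambda)$. Multiplication defines a linear map $B_n\to\Hom_k(U,k\lambda)$, which is injective by Lemma \ref{simple}.
\end{proof}

\begin{lemma}\label{free}
If $B'\con B$ are stable subalgebras, then $H_B(t)=H_{B'}(t)\,H_{B/B'_{>0}B}(t)$.
\end{lemma}
\begin{proof}
Lift a homogeneous basis of $B/B'_{>0}B$ to homogeneous elements $w_i\in B$. They generate $B$ as a $B'$-module, and we show that they form a basis.

Suppose $\sum b_iw_i=0$ is a nontrivial homogeneous relation. Choose $j$ with $b_j\neq0$ and $m:=|w_j|$ as large as possible. Apply a composite of derivations that takes $b_j$ to a nonzero scalar, and expand by the Leibniz rule. Every term has degree $m$ and has the form $b'w'$ with $b'\in B'$ and $|w'|\leq m$. If $|w'|<m$, then $b'\in B'_{>0}$. The other terms are scalar multiples of those $w_i$ that have degree $m$, and the coefficient of $w_j$ is nonzero. This contradicts the independence of the $w_i$ modulo $B'_{>0}B$.
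\end{proof}

\subsection{A Lower Bound on Growth}

If $Q$ is nonzero and bounded below, Lemma \ref{pairing} applies to an element of least degree. We need the same conclusion for unbounded $Q$.

\begin{theorem}\label{key}
Let $B$ be a stable subalgebra such that $\rank_kB_{\leq N}\geq\alpha^N$ for some $\alpha>1$ and all $N\gg0$. Let $Q$ be a $B$-module with connection such that $Q^n\neq0$ for infinitely many $n>0$. Then there is an integer $c$ with
$$t^cH_B(t)\cle H_Q(t).$$
\end{theorem}

\begin{proof}
\emph{Case 1: some homogeneous element of $B_{>0}$ is not nilpotent.}

Then $k$ has characteristic zero, because in characteristic $p$ the $p$th power of every homogeneous element of $\Gamma_{>0}$ vanishes. So $\Gamma$ modulo its nilradical is the polynomial ring on the even variables. The nilradical is generated by the elements of odd degree, and is therefore preserved by $\theta_x$ when $|x|$ is even.

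Let $y\in B_{>0}$ be a homogeneous element of least degree that is not nilpotent. Its degree is even. Let $x$ be a variable of largest degree that occurs in the image of $y$ in the polynomial ring, and set $\theta:=\theta_x$. The image of $\theta(y)$ is a nonzero partial derivative, so $\theta(y)$ is not nilpotent. By the choice of $y$ it is a scalar, and after rescaling $y$ we have $\theta y-y\theta=1$ on $Q$.

Let $Q'$ consist of the elements of $Q$ killed by a power of $y$. It is a graded $B$-submodule, and we claim that it is bounded below. If not, there are nonzero homogeneous elements $\lambda_1,\lambda_2,\ldots$ killed by $y$, of degrees $n-a_j|y|$, where $n$ is fixed and $0<a_1<a_2<\cdots$. The usual computation in the Weyl algebra gives
$$y^{a}\theta^{a}\lambda_j=(-1)^aa!\,\lambda_j\quad\text{and}\quad y^{a+1}\theta^{a}\lambda_j=0.$$
Hence the elements $\theta^{a_j}\lambda_j$ of $Q^n$ are linearly independent, which is impossible. This proves the claim. If $Q'\neq0$, a nonzero element of least degree in $Q'$ is killed by $B_{>0}$, and Lemma \ref{pairing} gives the theorem.

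Suppose instead that $Q'=0$. Then $y\colon Q^{n+|y|}\to Q^n$ is injective for all $n$, and so it is bijective for $n\gg0$. Set $Q'':=\bigcap_sy^sQ$. This graded submodule contains $Q^n$ for $n\gg0$, so it is nonzero, and $y$ acts bijectively on it. By (\ref{leibniz}) it is preserved by all the $\theta_{x'}$ with $x'\in X$. Its annihilator in $B$ is then a proper homogeneous ideal preserved by these derivations, and is zero by Lemma \ref{simple}.

Since $y$ is central, the action of $b\in B_i$ on $Q''$ is determined by its restriction to $U:=\bigoplus_{0\leq n<|y|}(Q'')^n$. This restriction lands in a sum of $|y|$ consecutive components of $Q''$, which has the same rank as $U$. Thus $\rank_kB_i\leq(\rank_kU)^2$ for all $i$, contrary to the growth of $B$.

\medskip
\emph{Case 2: every homogeneous element of $B_{>0}$ is nilpotent.}

Choose minimal homogeneous generators $z_1,z_2,\ldots$ of the algebra $B$, with degrees $d_1\leq d_2\leq\cdots$. There are infinitely many, and $d_j\to\infty$. Let $B(j)$ be the subalgebra generated by $z_1,\ldots,z_j$. It has finite rank, and it is stable because the derivations lower degrees. By Lemma \ref{free}, there are integers $m_i\geq1$ with
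$$H_{B(j)}(t)=f_1(t)\cdots f_j(t),\quad\text{where}\quad f_i(t)=1+t^{d_i}+\cdots+t^{m_id_i}.$$

We first show that $d_j=O(j)$. For $N=d_{j+1}-1$ one has $B_{\leq N}\con B(j)$, so $\alpha^N\leq\binom{N+j}{j}$ for $j\gg0$. If $j\leq\delta N$, then $\binom{N+j}{j}\leq(3(1+\delta)/\delta)^{\delta N}$, and this is less than $\alpha^N$ for a small enough fixed $\delta>0$. Hence $j>\delta(d_{j+1}-1)$ for $j\gg0$.

Let $F_j$ and $G_j$ be the products of the $f_i$ over the odd and the even indices $i\leq j$, respectively. Call a polynomial with nonnegative integer coefficients and nonzero constant term \emph{$w$-dense} if consecutive exponents occurring in it differ by at most $w$. If $F$ is $w$-dense and $d_i\leq\deg F$, then $Ff_i$ is $w$-dense. Since $d_j\to\infty$, both $(\deg F_j)/j$ and $(\deg G_j)/j$ tend to infinity. As $d_j=O(j)$, there is therefore a single $w\geq1$ such that every $F_j$ and every $G_j$ is $w$-dense.

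Set $D:=\sum_{i=0}^w\rank_kQ^i$. Choose $n\geq(D+1)w$ and $0\neq\lambda\in Q^n$. For each $j$, choose a homogeneous $b_j\in B(j)$ of largest degree with $b_j\lambda\neq0$, and put $s_j:=|b_j|-n$. The element $b_j\lambda\in Q^{-s_j}$ is killed by $B(j)_{>0}$. Lemma \ref{pairing}, applied to $B(j)$, yields
\begin{equation}\label{block}
t^{-s_j}F_j(t)G_j(t)\cle H_Q(t).
\end{equation}
Since $0\leq|b_j|\leq\deg F_j+\deg G_j$, we also have
$$-n\leq s_j\leq\deg F_j+\deg G_j-n.$$

Take $j$ so large that $\deg F_j$ and $\deg G_j$ are at least $n$. We claim that $s_j<n$. Otherwise the interval
$$\big[\max\{0,\,s_j-\deg G_j\},\ \min\{s_j,\,\deg F_j\}\big]$$
has length
$$\min\{s_j,\ \deg F_j,\ \deg G_j,\ \deg F_j+\deg G_j-s_j\}\geq n.$$
It then contains at least $D+1$ exponents $a$ of $F_j$. For each of them $0\leq s_j-a\leq\deg G_j$, so $G_j$ has an exponent in $[s_j-a,\,s_j-a+w]$. Thus the coefficients of $F_jG_j$ in degrees $s_j,\ldots,s_j+w$ sum to more than $D$, contradicting (\ref{block}).

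The integers $s_j$ are therefore bounded, and some value $-c$ occurs infinitely often. Since $B$ is the union of the $B(j)$, the inequalities (\ref{block}) give $t^cH_B(t)\cle H_Q(t)$.
\end{proof}

\section{Operators on Tate Cohomology}\label{operators}

Throughout this section, $M$ is a nonzero totally reflexive $R$-module with no nonzero free summand, and $T$ is a minimal complete resolution of $M$. Set $\fa:=\fa(M)$, a proper ideal. We assume that $R/\fa$ has finite length and that $\Text_R^i(M,M)=0$ for $i\ll0$. Then
$$g(t):=\ell(\m/\fa)\,t+\sum_{i\geq1}\ell\big(\Text_R^{-i}(M,M)\big)\,t^{i+1}$$
is a polynomial.

\begin{chunk}\label{cover}
Let $E$ be the opposite of the DG algebra $\Hom_R(T,T)$, graded homologically. Define a DG $R$-subalgebra $C\con E$ by
$$C_i:=E_i\ \text{ for }i>0,\qquad C_0:=R\cdot\id_T+\partial E_1,\qquad C_i:=0\ \text{ for }i<0.$$
Then $\h_0(C)=R/\fa$, and $\h_i(C)\cong\Text_R^{-i}(M,M)$ for $i\geq1$. Let $I$ be the kernel of the augmentation $C\to R/\fa\to k$. Note that $g(t)=\sum_i\ell(\h_i(I))\,t^{i+1}$.

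The augmentation induces a homomorphism of graded algebras
$$\varphi\colon S:=\h(C\otimes_RA)\longrightarrow k\otimes_RA=\Gamma.$$
The chain maps $1\otimes\theta_x$ induce derivations $\theta_x$ of $S$, and $\varphi$ commutes with them. Hence $B:=\varphi(S)$ is a stable subalgebra of $\Gamma$, and the ideal $\mathfrak{k}:=\ker\varphi$ is preserved by each $\theta_x$.
\end{chunk}

\begin{lemma}\label{large}
One has $P_k(t)\cle H_B(t)+g(t)P_k(t)$, and the ideal $\mathfrak{k}$ is nilpotent.
\end{lemma}
\begin{proof}
Tensoring $0\to I\to C\to k\to0$ with $A$ gives exact sequences
$$\Tor^R_n(I,k)\to S_n\xrightarrow{\ \varphi\ }\Gamma_n\to\Tor_{n-1}^R(I,k).$$
The first assertion follows from (\ref{devissage}) applied to $I$.

For $i,s\geq0$, let $J(i,s)\con C$ be the subcomplex that equals $C$ in degrees greater than $i$, equals $\m^sZ_i(C)+\partial C_{i+1}$ in degree $i$, and is zero below. Here $Z_i$ denotes cycles. These are DG ideals, with $J(0,0)=C$ and $J(0,1)=I$. A product of a boundary and a cycle is a boundary, so $I\cdot J(i,s)\con J(i,s+1)$.

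Let $S(i,s)$ be the image of $\h(J(i,s)\otimes_RA)$ in $S$. Then $\mathfrak{k}=S(0,1)$ and $\mathfrak{k}\,S(i,s)\con S(i,s+1)$. Choose $s$ with $\m^s\con\fa$. The inclusion $J(i+1,0)\con J(i,s)$ is then a quasi-isomorphism, so $S(i,s)=S(i+1,0)$. It follows that $\mathfrak{k}^{si}\con S(i,0)$. For $i\gg0$ the complex $J(i,0)$ is exact, and so $S(i,0)=0$.
\end{proof}

\begin{lemma}\label{module}
There is a $B$-module with connection $Q$ such that $Q^n\neq0$ for infinitely many $n>0$ and $\rank_kQ^n\leq\rank_RT_n$ for all $n\in\Z$.
\end{lemma}
\begin{proof}
Set $V:=\h(\Hom_R(T,A))$, graded cohomologically. The kernel of $A\to k$ is exact and is zero in negative degrees. Every chain map from a complex of projective modules to such a complex is null-homotopic, as one builds a homotopy upward from the lowest degree. Hence $\Hom_R(T,A)\to\Hom_R(T,k)$ is a quasi-isomorphism, and $V^n\cong\Hom_R(T_n,k)$. This is nonzero for all $n\geq0$, since $M$ has infinite projective dimension.

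The complex $\Hom_R(T,A)$ is a DG module over $C\otimes_RA$, with
$$(c\otimes a)\cdot f:=(-1)^{|c|(|a|+|f|)}\,a\,(f\circ c).$$
Composition with $\theta_x$ is a chain map on $\Hom_R(T,A)$. Because $\theta_x$ is a derivation of $A$, the induced maps on $V$ satisfy (\ref{leibniz}) for all $b\in S$.

Each submodule $\mathfrak{k}^iV$ is therefore preserved by the $\theta_x$, and each quotient $\mathfrak{k}^iV/\mathfrak{k}^{i+1}V$ is a $B$-module with connection. By Lemma \ref{large} only finitely many of these quotients are nonzero, so one of them is nonzero in infinitely many positive degrees.
\end{proof}

\begin{proposition}\label{extremal}
Assume that $R$ is not a complete intersection. If $g(\rho)<1$, then
$$\liminf_{t\to\rho^-}\frac{P_M(t)}{P_k(t)}>0.$$
\end{proposition}
\begin{proof}
Since $g(0)=0$, iterating the inequality in Lemma \ref{large} gives $P_k\cle H_B/(1-g)$. Choose $r$ with $\rho<r<1$ and $g(r)<1$. The coefficients of $1/(1-g)$ in degrees at most $N$ sum to at most $r^{-N}/(1-g(r))$. By Lemma \ref{diverge}, there is a constant $c'>0$ with
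$$\rank_kB_{\leq N}\geq c'\,(r/\rho)^N\quad\text{for }N\gg0.$$
So Theorem \ref{key} applies to the module $Q$ of Lemma \ref{module}. It provides an integer $c$ such that
$$t^cH_B(t)\cle\sum_{n\geq c}(\rank_RT_n)\,t^n=P_M(t)+q(t),$$
where $q$ is a Laurent polynomial.

By (\ref{devissage}) these series converge for $0<t<\rho$. For such $t$, Lemma \ref{large} gives $H_B(t)\geq(1-g(t))P_k(t)$. Therefore
$$\frac{P_M(t)}{P_k(t)}\geq t^c(1-g(t))-\frac{q(t)}{P_k(t)}.$$
By Lemma \ref{diverge}, the right side tends to $\rho^c(1-g(\rho))>0$ as $t\to\rho^-$.
\end{proof}

\section{The Main Results}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian local ring and $M$ a nonfree totally reflexive $R$-module. Assume that $R/\fa(M)$ has finite length and that $\Text^i_R(M,M)=0$ for $i\ll0$. Then $\kappa>1$ and
$$\ell(R/\fa(M))+\sum_{i\geq 1}\ell\big(\Text^{-i}_R(M,M)\big)\,\kappa^{-i}\ \geq\ 1+\kappa.$$
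\end{theorem}
\begin{proof}
Removing free summands changes neither the hypotheses nor the conclusion, so we may assume that $M$ has none. If $R$ were a complete intersection, then (\ref{duality}) would give $\Ext^i_R(M,M)=0$ for $i\gg0$, and $M$ would be free by (\ref{ci}) and (\ref{facts}). So $R$ is not a complete intersection, and $\kappa>1$ by (\ref{curv}).

In the notation of Section \ref{operators}, the desired inequality says that $g(\rho)\geq1$. Suppose that $g(\rho)<1$. By (\ref{facts}), the module $M^*$ satisfies the same hypotheses as $M$ and has the same polynomial $g$. Applying Proposition \ref{extremal} to both modules, and then Lemma \ref{diverge}, we get
$$\frac{P_M(t)P_{M^*}(t)}{P_k(t)}=\frac{P_M(t)}{P_k(t)}\cdot\frac{P_{M^*}(t)}{P_k(t)}\cdot P_k(t)\longrightarrow\infty\quad\text{as }t\to\rho^-.$$

On the other hand, (\ref{facts}) shows that $\Tor_i^R(M^*,M)=0$ for $i\gg0$. Thus $Y:=M^*\otimes_R^{\mathbf L}M$ has finitely generated total homology, and $P_Y=P_MP_{M^*}$. By (\ref{devissage}), the ratio $P_Y(t)/P_k(t)$ stays bounded as $t\to\rho^-$. This is a contradiction.
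\end{proof}

For Gorenstein local rings, the conjecture of Auslander and Reiten reads as follows.

\begin{conjecture}[\cite{AR,ADS}]\label{conj}
Let $R$ be a commutative Gorenstein local ring. If $M$ is a maximal Cohen--Macaulay $R$-module with $\Ext^i_R(M,M)=0$ for all $i>0$, then $M$ is free.
\end{conjecture}

The next result proves it whenever $\ell(\sEnd_R(M))<\kappa$. In positive dimension only the stable annihilator needs to be controlled.

\begin{corollary}\label{ar}
Let $R$ be a Gorenstein local ring of dimension $d$. Let $M$ be a nonfree maximal Cohen--Macaulay $R$-module with $\Ext_R^i(M,M)=0$ for all $i\geq\max\{d,1\}$. Then
$$\ell(\sEnd_R(M))\geq\kappa>1.$$
If $d\geq1$, then moreover $\ell(R/\fa(M))\geq1+\kappa$.

In particular, Conjecture \ref{conj} holds when $\sEnd_R(M)\cong k$. When $d\geq1$ it holds whenever $\m\cdot\sEnd_R(M)=0$.
\end{corollary}
\begin{proof}
By (\ref{ci}) the ring $R$ is not a complete intersection, so $\kappa>1$. Set $l:=\ell(\sEnd_R(M))$. As $R/\fa(M)$ is a subring of $\sEnd_R(M)$, we have $\ell(R/\fa(M))\leq l$. If $R/\fa(M)$ has infinite length there is nothing to prove, so assume its length is finite.

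If $d\geq1$, then (\ref{duality}) gives $\Text^{-i}_R(M,M)=0$ for all $i\geq1$. Theorem \ref{main} yields $l\geq\ell(R/\fa(M))\geq1+\kappa$.

If $d=0$, then (\ref{duality}) shows that $\Text^{-i}_R(M,M)$ vanishes for $i\geq2$ and has length $l$ for $i=1$. Theorem \ref{main} yields $l+l/\kappa\geq1+\kappa$, that is, $l\geq\kappa$.
\end{proof}

\begin{remark}
The bound can be made explicit. Let $R$ be an artinian Gorenstein Koszul algebra of embedding dimension $e$ and socle degree $s\geq1$. Write its Hilbert series as $\prod_{i=1}^s(1+\alpha_it)$ with $\alpha_i\in\mathbb C$. Then $P_k(t)=\prod_i(1-\alpha_it)^{-1}$ and $\sum_i\alpha_i=e$, so $\kappa\geq e/s$. Hence Conjecture \ref{conj} holds for every $R$-module, graded or not, whose stable endomorphism ring has length less than $e/s$.
\end{remark}

For a commutative noetherian ring $R$, not necessarily local, let $\G(R)$ be the stable category of totally reflexive modules. It is an $R$-linear triangulated category whose graded morphism modules are the $\Text_R^*(M,N)$. When $R$ is Gorenstein of finite Krull dimension, $\G(R)$ is equivalent to the singularity category $\D_{\rm sg}(R)$ by \cite[4.4.1]{Bu}.

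For local $R$, call an object of $\G(R)$ \emph{exceptional} if its graded endomorphism ring has length one, and \emph{spherical} if that ring has length two. We impose no Calabi--Yau condition.

\begin{corollary}\label{spherical}
If $R$ is a commutative noetherian local ring, then $\G(R)$ has no exceptional objects and no spherical objects.
\end{corollary}
\begin{proof}
Such an object satisfies the hypotheses of Theorem \ref{main}. As $\kappa>1$, the left side of the inequality there is at most $2$, while the right side exceeds $2$.
\end{proof}

Commutativity is essential here. Schulz's module over a quantum exterior algebra \cite{Sc} has Tate self-extensions only in degrees $0$ and $1$, each of length one.

The absence of a grading matters as well. Orlov \cite{Or} embeds the derived category of a projective variety in the \emph{graded} singularity category of its homogeneous coordinate ring, provided that this ring is Gorenstein with nonnegative $a$-invariant. Nothing of this kind can happen in the ungraded category.

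\begin{corollary}\label{tstructure}
Let $R$ be a commutative noetherian ring. Every t-structure on a full triangulated subcategory of $\G(R)$ has zero heart.

In particular, suppose that $R$ is Gorenstein of finite Krull dimension. Then no nonzero full triangulated subcategory of $\D_{\rm sg}(R)$ has a bounded t-structure, and there is no fully faithful exact functor $\D^b(\mathcal A)\to\D_{\rm sg}(R)$ with $\mathcal A$ a nonzero abelian category.
\end{corollary}
\begin{proof}
The heart is an $R$-linear abelian category, and there are no morphisms of negative degree between its objects. Suppose that it has a nonzero object $N$. Choose $f\in\sEnd_R(N)$ whose annihilator in $R$ is a prime ideal $\p$, and factor $f$ in the heart as
$$N\xrightarrow{\ \pi\ }M\xrightarrow{\ \iota\ }N,$$
with $\pi$ an epimorphism and $\iota$ a monomorphism. For $a\in\p$ one has $\iota\circ(a\id_M)\circ\pi=af=0$, so $a\id_M=0$.

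Tate cohomology commutes with localization. The morphism $f_\p$ is nonzero and factors through $M_\p$, so $M_\p$ is a nonfree totally reflexive $R_\p$-module. Its stable annihilator is $\p R_\p$, and it has no Tate self-extensions of negative degree. Theorem \ref{main}, applied over $R_\p$, gives $1\geq1+\kappa$ with $\kappa>1$, which is absurd.

The remaining assertions follow because a bounded t-structure on a nonzero triangulated category has a nonzero heart.
\end{proof}

\end{document}
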